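\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\fS{\mathfrak S}
\newcommand\bp{\boldsymbol\pi}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}
\newcommand\cE{\mathcal E}
\newcommand\gs{\sigma}
\newcommand\gl{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sort}{sort}

\title{Patterns in random permutations avoiding a monotone pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

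\begin{document}

\begin{abstract}
Take a uniformly random permutation of length $n$ with no decreasing
subsequence of length $d+1$. We show that the number of occurrences of a
pattern with length $m$ and $\ell$ blocks, divided by $n^{(m+\ell)/2}$,
converges with all moments to a functional of the traceless Dyson Brownian
bridge. The limit is positive exactly when each block can be drawn on $d$
parallel lines. The case $d=2$ is due to Janson, and there every admissible
pattern has a positive limit. For each $d\ge3$, we find patterns whose number
of occurrences converges without scaling, and a pattern for which no
normalization gives a non-degenerate limit.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\fS_n$ for the set of permutations of $[n]:=\{1,\dots,n\}$. An
\emph{occurrence} of $\gs\in\fS_m$ in $\pi\in\fS_n$ is a choice of indices
$k_1<\dots<k_m$ for which $\pi_{k_1}\dotsm\pi_{k_m}$ is ordered like $\gs$,
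and $n_\gs(\pi)$ is the number of occurrences. Let $\fS_n(\tau)$ consist of
the $\pi\in\fS_n$ that \emph{avoid} $\tau$, meaning that $n_\tau(\pi)=0$, and
let $\fS_*(\tau):=\bigcup_n\fS_n(\tau)$.

Janson found the asymptotic distribution of $n_\gs$, for every $\gs$, in a
uniformly random element of $\fS_n(132)$ \cite{J132} and of $\fS_n(321)$
\cite{J321}; see \cite{Jmult} for several forbidden patterns of length 3. In
\cite{J321} he left forbidden patterns of length at least 4 as an open
problem. We consider here the monotone patterns of all lengths,
\[
 \tau_d:=(d+1)\,d\dotsm1,\qquad d\ge2.
\]
Throughout, $d$ is fixed and $\bp_n$ is a uniformly random element of
$\fS_n(\tau_d)$.

Regev \cite{Regev} showed that, for a constant $K_d>0$,
\begin{equation}\label{regev}
 C_n:=|\fS_n(\tau_d)|\sim K_d\,d^{2n}n^{-\kappa},\qquad \kappa:=(d^2-1)/2.
\end{equation}
Madras and Pehlivan \cite{MP} studied large deviations for the points of
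$\bp_n$. Hoffman, Rizzolo and Slivken \cite{HRS} proved that its fluctuations
around the diagonal are described by the traceless Dyson Brownian bridge
$\Lambda=(\Lambda_1,\dots,\Lambda_d)$; see Subsection~\ref{SSdyson}. We know
of no earlier limit theorem for the counts $n_\gs(\bp_n)$ with $d\ge3$ and
$\gs$ not increasing.

The answer depends on a geometric property of $\gs$. A \emph{drawing} of
$\gs\in\fS_m$ consists of real numbers $\gl_1>\dots>\gl_d$ and
$x_1,\dots,x_m$, and colours $c_1,\dots,c_m\in[d]$, such that
\begin{equation}\label{draw}
 x_i<x_j\ \text{ if } i<j,\qquad
 x_i+\gl_{c_i}<x_j+\gl_{c_j}\ \text{ if }\gs_i<\gs_j.
\end{equation}
Thus $\gs$ is the pattern of $m$ points on the lines $y=x+\gl_c$. A
\emph{weak drawing} is defined in the same way, except that the inequalities
involving $x$ need only hold weakly, and that we require $c_i<c_j$ for each
inversion $(i,j)$ of $\gs$. (In a drawing, the latter is automatic.)

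Our first result is the following. Blocks are defined in
Subsection~\ref{SSblocks}, and $v_\gs(\gl)$ is a sum of volumes of polytopes,
defined in \eqref{v}.

\begin{theorem}\label{T1}
Let $d\ge2$, and let $\gs\in\fS_m(\tau_d)$ have blocks
$\gs^1,\dots,\gs^\ell$. Then, as $n\to\infty$,
\begin{equation}\label{t1}
 \frac{n_\gs(\bp_n)}{n^{(m+\ell)/2}}\dto
 W_\gs:=\frac{(2d)^{(m-\ell)/2}}{d^m}
 \int_{0<t_1<\dots<t_\ell<1}\prod_{p=1}^\ell v_{\gs^p}(\Lambda(t_p))
 \dd t_1\dotsm\dd t_\ell.
\end{equation}
This holds jointly for all $\gs$, and all moments and mixed moments converge
to those of the limit, which are finite.

If every block of $\gs$ has a drawing, then $W_\gs>0$ a.s., and $W_\gs$ is
non-constant unless $\gs$ is increasing. Otherwise $W_\gs=0$.
\end{theorem}

\begin{example}
For $d=2$ every block in $\fS_*(321)$ has a drawing, see \cite{Waton} or
\cite[Section 3]{J321}, and $(\Lambda_1-\Lambda_2)/\sqrt2$ is a Brownian
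excursion. Theorem~\ref{T1} is then the main theorem of \cite{J321}. For
general $d$ it follows that $W_\gs>0$ when $\gs$ avoids $321$. The same is true
when $m\le d$, since each point may then have its own line.
\end{example}

\begin{corollary}\label{C1}
For a uniformly random $4321$-avoiding permutation,
\[
 \E\, n_{21}(\bp_n)\sim\frac{3\sqrt{6\pi}}{16}\,n^{3/2},\qquad
 \E\, n_{321}(\bp_n)\sim\Bigl(\frac{\sqrt3}{2\pi}-\frac4{27}\Bigr)n^2.
\]
\end{corollary}

When $W_\gs=0$, one asks for the correct normalization. If a block has not
even a weak drawing, then none is needed.

\begin{theorem}\label{T2}
If $\gs\in\fS_*(\tau_d)$ is a block without a weak drawing, then
$n_\gs(\bp_n)\dto N_\gs$ for an a.s.\ finite, unbounded random variable
$N_\gs$. Such blocks exist for every $d\ge3$.
\end{theorem}

\begin{corollary}\label{C2}
For every $d\ge3$ and $\eps>0$ there is $\gs\in\fS_*(\tau_d)$ such that
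$|\fS_n(\tau_d)\cap\fS_n(\gs)|\ge(1-\eps)|\fS_n(\tau_d)|$ for all $n$.
\end{corollary}

Bevan \cite{Bevan} asked when a positive proportion of a permutation class
avoids one further pattern; Corollary~\ref{C2} gives a family of examples.

These results and \cite{J132,J321} suggest that every $\gs\in\fS_*(\tau_d)$
might have a limit law after a suitable normalization. This is false for every
$d\ge3$.

\begin{theorem}\label{T3}
For every $d\ge3$ there is a block $\gs\in\fS_*(\tau_d)$ with the following
property. For no constants $\alpha_n$ and $\beta_n>0$ does
$(n_\gs(\bp_n)-\alpha_n)/\beta_n$ converge in distribution to a non-constant
random variable, or $n_\gs(\bp_n)/\beta_n$ to a positive constant.
\end{theorem}

\begin{remark}
The block in Theorem~\ref{T3} necessarily has a weak drawing but no drawing.
It is obtained from a finite family by the pigeonhole principle. We do not
determine which of the blocks of this intermediate kind have limit laws, and
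we do not treat non-monotone forbidden patterns.
\end{remark}

Theorem~\ref{T1} is proved in Section~\ref{Spf1}. The proof combines the
lattice point count of \cite{J321} with the theorem of \cite{HRS} and a
sub-Gaussian bound for the maximal displacement. Theorems~\ref{T2}
and~\ref{T3} concern occurrences near the two ends of the permutation, which
the scaling limit does not see. For them we use an exact encoding by a walk,
given in Section~\ref{Swalk}.

\section{Preliminaries}

\subsection{Blocks}\label{SSblocks}
Let $\gs*\gs'$ be $\gs$ followed by a copy of $\gs'$ with all values increased
by $|\gs|$. A \emph{block} is a permutation that is not of this form. Each
permutation is uniquely a product $\gs^1*\dots*\gs^\ell$ of blocks. A
permutation is a block exactly when the graph on its indices whose edges are
the inversions is connected; see \cite[Section 2.1]{J321}.

Put $\Delta=\Delta(\pi):=\max_i|\pi_i-i|$. The indices of an inversion differ
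by less than $2\Delta$, so an occurrence of a block of length $m$ lies within
$2m\Delta$ of its first index. Hence, if $\gs$ has length $m$ and $\ell$ blocks,
\begin{equation}\label{bound}
 n_\gs(\pi)\le n^\ell(2m\Delta)^{m-\ell}.
\end{equation}

\subsection{Layers and levels}
For $\pi\in\fS_n(\tau_d)$ and $c\in[d]$, the \emph{layer} $E_c$ is the set of
$i$ such that the longest decreasing subsequence ending at index $i$ has length
$c$. Then $\pi$ is increasing on each layer, and the first index of an
inversion lies in a layer with smaller number than the second.

A point $(i,\pi_i)$ has \emph{level} $c$ if it is the $c$th term of a
decreasing subsequence of length $d$. This implies $i\in E_c$. Some points may
have no level. However, if a point of $\gs$ has level $c$, then so has the
corresponding point in any occurrence of $\gs$ in $\pi$.

\subsection{The Dyson Brownian bridge}\label{SSdyson}
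Let $\mathbf B$ be standard Brownian motion in the space of traceless Hermitian
$d\times d$ matrices, with squared norm $\tr H^2$. Let
$\Lambda_1(t)\ge\dots\ge\Lambda_d(t)$ be the eigenvalues of the bridge
$(1-t)\mathbf B(t/(1-t))$. Almost surely, they are distinct for all
$t\in(0,1)$; see \cite[Section 4.3]{AGZ}.

For each $c$, interpolate linearly between $(0,0)$, $(1,0)$ and the points
\[
 \bigl(i/(n+1),\ (\bp_n(i)-i)/\sqrt{2dn}\bigr),\qquad i\in E_c.
\]
By \cite[Theorem 2.1]{HRS}, these $d$ functions converge in distribution to
$\Lambda$ in $C([0,1],\mathbb R^d)$. By Skorohod's theorem we may therefore
couple the $\bp_n$ so that, a.s.,
\begin{equation}\label{hrs}
 \bp_n(i)-i=\sqrt{2dn}\,\bigl(\Lambda_c(i/n)+o(1)\bigr)
 \quad\text{uniformly in $c$ and $i\in E_c$.}
\end{equation}

\subsection{Some notation}
The unit vectors in $\mathbb Z^d$ are $e_c$, their sum is $\mathbf 1$, and
$|z|$ is the maximum norm. A vector $z\in\mathbb Z^d$ is \emph{dominant} if
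$z_1\ge\dots\ge z_d$. It then indexes an irreducible character $\chi_z$ of the
unitary group $U(d)$, of dimension
\begin{equation}\label{h}
 h(z):=\prod_{c<c'}\frac{z_c-z_{c'}+c'-c}{c'-c}.
\end{equation}
The letters $C$ and $\theta$ denote positive constants that may change from
line to line. They may depend on $d$ and on other fixed parameters.
``With high probability'' means with probability tending to 1.

\section{The function $v_\gs$}\label{Sv}

Let $\gs$ be a block of length $m$, and let $\gl_1\ge\dots\ge\gl_d$. For
$\mathbf c\in[d]^m$, let $\Pi_{\gs,\mathbf c}(\gl)$ be the set of
$(x_2,\dots,x_m)$ that satisfy \eqref{draw} with $x_1=0$. An inversion $(i,j)$
forces $0<x_j-x_i<\gl_1-\gl_d$. Hence $\Pi_{\gs,\mathbf c}(\gl)$ is an open
polytope, possibly empty, contained in $[0,m(\gl_1-\gl_d)]^{m-1}$. Define
\begin{equation}\label{v}
 v_\gs(\gl):=\sum_{\mathbf c\in[d]^m}\operatorname{vol}\Pi_{\gs,\mathbf c}(\gl).
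\end{equation}
For $m=1$ each volume is interpreted as 1. Each term is continuous in $\gl$,
by dominated convergence. It is also homogeneous of degree $m-1$, and unchanged
when a multiple of $\mathbf 1$ is added to $\gl$. It follows that $\gs$ has a
drawing if and only if $v_\gs(\gl)>0$ for some $\gl$ with sum 0.

\begin{example}\label{Ev}
We have $v_{21}(\gl)=\sum_{c<c'}(\gl_c-\gl_{c'})$. For $d=3$, we have
$v_{321}(\gl)=(\gl_1-\gl_2)(\gl_2-\gl_3)$.
\end{example}

\begin{example}\label{Ebad}
Let $d=3$ and
\[
 \gs=11\ \,2\ \,1\ \,4\ \,3\ \,6\ \,5\ \,9\ \,12\ \,7\ \,10\ \,14\ \,13\ \,8.
\]
This is a block in $\fS_{14}(4321)$. We name its points by their values. The
points $11,12,14$ have level 1, the points $2,4,6,9,10,13$ have level 2, and
the others have level 3. In a weak drawing the colours must equal the levels.
Two points $u<u'$ of the same colour then have equal horizontal and vertical
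distance, say $\langle u,u'\rangle$. Comparing positions and values alternately,
we obtain
\[
 \langle6,9\rangle\le\langle11,12\rangle\le\langle10,13\rangle
 \le\langle7,8\rangle\le\langle6,9\rangle.
\]
So equality holds, and $11$ and $6$ have the same $x$-coordinate. Then so have
$2$ and $3$, which gives $\gl_2\le\gl_3$. Hence there is no weak drawing.

For $d>3$, put $d-3$ larger entries in decreasing order in front of $\gs$. The
result is a block in $\fS_*(\tau_d)$, and the same argument applies with the
levels shifted by $d-3$.
\end{example}

\section{Proof of Theorem~\ref{T1}}\label{Spf1}

We begin with the estimate that gives convergence of moments. For the facts
used about the RSK correspondence, see \cite[Chapter 7]{Stanley}.

\begin{lemma}\label{LDelta}
For all $n\ge1$ and $x\ge0$,
$\P(\Delta(\bp_n)>x\sqrt n)\le Ce^{-\theta x^2}$.
\end{lemma}

\begin{proof}
For a sequence $w$ of length $n$, let $L_k(w)$ be the length of a longest
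weakly increasing subsequence of $w_1\dotsm w_k$, and put
$M(w):=\max_k(L_k(w)-k/d)$. Let $i$ be the $r$th element of a layer of $\pi$.
Each layer has at most $i/d+M(\pi)$ elements in $[i]$, so
$|r-i/d|\le dM(\pi)$. The images of the layers partition $\pi^{-1}$ into
increasing subsequences, so likewise $|r-\pi_i/d|\le dM(\pi^{-1})$. Thus
\[
 \Delta(\pi)\le d^2\bigl(M(\pi)+M(\pi^{-1})\bigr).
\]
Since $\bp_n^{-1}$ has the law of $\bp_n$, it suffices to bound the tail of
$M(\bp_n)$.

By Schensted's theorem, $M(w)$ is a function of the recording tableau of $w$.
Fix a standard tableau of shape $\mu\vdash n$ with at most $d$ rows, and let
$f^\mu$ be the number of standard tableaux of this shape. It is the recording
tableau of $\bp_n$ with probability $f^\mu/C_n$, and of a uniform word
$w\in[d]^n$ with probability $h(\mu)/d^n$. The Frobenius formula for $f^\mu$
gives
\[
 \frac{f^\mu}{h(\mu)}=n!\prod_{c=1}^d\frac{(d-c)!}{(\mu_c+d-c)!}
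 \le C\frac{n!}{(n+\binom d2)!}\,d^nn^{-(d-1)/2}\le Cd^nn^{-\kappa},
\]
where we bounded a multinomial coefficient by the central one. By
\eqref{regev}, the first probability is at most $C$ times the second. It
therefore suffices to bound the tail of $M(w)$.

A weakly increasing subsequence of $w$ takes its letters $1,\dots,d$ from $d$
disjoint intervals. Hence
$M(w)\le2d\max_{c,k}\bigl|\#\{i\le k:w_i=c\}-k/d\bigr|$, and Hoeffding's
maximal inequality completes the proof.
\end{proof}

A permutation in $\fS_n(\tau_d)$ is determined by its layers and their images.
So a given sequence of layers has probability at most
$d^n/C_n\le Cn^\kappa d^{-n}$. Hoeffding's inequality and the Borel--Cantelli
lemma show that a.s., for all large $n$, all $c$ and all intervals
$J\subseteq[n]$,
\begin{equation}\label{equi}
 \bigl||J\cap E_c|-|J|/d\bigr|\le n^{0.1}|J|^{1/2}.
\end{equation}
We fix a realization satisfying \eqref{hrs} and \eqref{equi}, and put
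$\rho:=\sqrt{2dn}$. Note that $\Delta=O(\rho)$.

Suppose first that $\gs$ is a block of length $m$. Let $N_\gs(k)$ be the number
of occurrences with first index $k$. We claim that, uniformly for
$k\in E_c$ with $k\le n-n^{0.6}$,
\begin{equation}\label{local}
 N_\gs(k)=(\rho/d)^{m-1}\Bigl(\sum_{\mathbf c:\,c_1=c}
 \operatorname{vol}\Pi_{\gs,\mathbf c}(\Lambda(k/n))+o(1)\Bigr).
\end{equation}
This is trivial for $m=1$. Otherwise fix $\mathbf c$, let $\gl=\Lambda(k/n)$,
and consider tuples with $k_1=k$ and $k_i\in E_{c_i}$. We need only consider
those for which $x_i:=(k_i-k)/\rho$ is bounded. For them, \eqref{hrs} gives
\[
 \bp_n(k_i)=k+\rho\bigl(x_i+\gl_{c_i}+o(1)\bigr).
\]
Hence the tuple is an occurrence if and only if
$(x_2,\dots,x_m)\in\Pi_{\gs,\mathbf c}(\gl)$, unless this point is within
$o(1)$ of one of the hyperplanes given by equality in \eqref{draw}. There are
$o(\rho^{m-1})$ such exceptions. Now divide the space of $(k_2,\dots,k_m)$ into
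cubes of side $\lfloor n^{0.4}\rfloor$. By \eqref{equi}, a proportion
$d^{1-m}+o(1)$ of each cube lies in $E_{c_2}\times\dots\times E_{c_m}$. The
cubes meeting the hyperplanes contribute $o(\rho^{m-1})$. This proves
\eqref{local}.

We have $N_\gs(k)=O(\rho^{m-1})$ for all $k$. Hence \eqref{local},
\eqref{equi} and the continuity of the volumes give the weak convergence of
measures on $[0,1]$
\begin{equation}\label{weak}
 \frac1{n\rho^{m-1}}\sum_{k=1}^nN_\gs(k)\,\delta_{k/n}
 \longrightarrow d^{-m}v_\gs(\Lambda(t))\dd t.
\end{equation}

Now let $\gs$ have $\ell$ blocks. Occurrences of $\gs^1,\dots,\gs^\ell$ with
first indices $k_1<\dots<k_\ell$ together form an occurrence of $\gs$ whenever
all $k_{p+1}-k_p>(2m+2)\Delta$. Therefore
\[
 n_\gs(\bp_n)=\sum_{k_1<\dots<k_\ell}\ \prod_{p=1}^\ell N_{\gs^p}(k_p)
 +O\bigl(n^{\ell-1/2}\rho^{m-\ell}\bigr).
\]
Take the product of the measures in \eqref{weak} for the $\ell$ blocks. Its
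limit gives no mass to the boundary of $\{t_1<\dots<t_\ell\}$. Thus \eqref{t1}
holds a.s.\ in our coupling, and hence jointly for all $\gs$. By \eqref{bound}
and Lemma~\ref{LDelta}, the left side of \eqref{t1} is bounded in every $L^r$,
$r<\infty$. This gives the statements on moments.

If some block has no drawing, then $W_\gs=0$ by Section~\ref{Sv}. Suppose that
all blocks have drawings. The traceless Hermitian matrices whose spectrum
satisfies $v_{\gs^p}>0$ form a nonempty open cone. The probability that
$\mathbf B(1/j)$ lies in this cone is positive and independent of $j$. So with
positive probability this happens for infinitely many $j$, and by Blumenthal's
zero--one law it does so a.s. We can thus a.s.\ choose successively
$t_\ell>\dots>t_1>0$ with $v_{\gs^p}(\Lambda(t_p))>0$, and $W_\gs>0$ follows by
continuity. Finally, $W_\gs\le C\max_t|\Lambda(t)|^{m-\ell}$. If $m>\ell$, this
is arbitrarily small with positive probability, so $W_\gs$ is not constant.
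\qed

\section{A walk in the Weyl chamber}\label{Swalk}

For two words $a,b$ over $[d]$, let
\[
 A(k):=\sum_{i\le k}e_{a_i},\qquad B(k):=\sum_{i\le k}e_{b_i},\qquad
 S(k):=A(k)-B(k).
\]
We call $(a,b)$ a \emph{walk}, with steps $(a_k,b_k)$, if all the vectors
$A(k)-B(k-1)$ and $A(k)-B(k)$ are dominant. Walks are Stembridge's alternating
tableaux \cite{Stembridge}. In \cite{HRS}, $\bp_n$ is compared to a similar
path by an approximate bijection. We use an exact bijection, which is a version
of the one of Pfannerer, Rubey and Westbury \cite{PRW}; the rule \eqref{rule}
below is that of van Leeuwen \cite{vL}. We derive the properties that we need.

\subsection{The bijection}
Let $\pi\in\fS_n(\tau_d)$ and $0\le k,l\le n$. Let $\mu$ and $\nu$ be the RSK
shapes of the parts of $\pi$ in the quadrants
\[
 \{i\le k,\ \pi_i>l\}\qquad\text{and}\qquad\{i>k,\ \pi_i\le l\},
\]
respectively. Decreasing subsequences in the two quadrants can be concatenated,
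so $\mu$ and $\nu$ have at most $d$ rows together. Define the dominant vector
\[
 z(k,l):=(\mu_1,\mu_2,\dots,0,\dots,0,\dots,-\nu_2,-\nu_1)\in\mathbb Z^d.
\]
Increasing $k$ by one adds a unit vector to $z$, and increasing $l$ by one
subtracts one. Hence $z(k,k)=A(k)-B(k)$ and $z(k,k-1)=A(k)-B(k-1)$ for a unique
walk of length $n$, \emph{the walk of $\pi$}. Let $\pi^*$ be the reflection of
$\pi$ under $(i,j)\mapsto(n+1-j,n+1-i)$. The walk of $\pi^*$ visits the same
vectors as the walk of $\pi$, in reverse order.

\begin{lemma}\label{Lbij}
This is a bijection from $\fS_n(\tau_d)$ onto the walks of length $n$ with
$S(n)=0$. The points of $\pi$ in $[k]^2$ are determined, independently of $n$,
by the first $k$ steps.

Moreover, suppose that $A(i)-B(j)$ is dominant for all $i,j$ in an interval
$[k,k']$. Then $z(i,j)=A(i)-B(j)$ for these $i,j$, and for $i,j\in(k,k']$,
\begin{equation}\label{match}
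 \pi_i=j\iff a_i=b_j=c\text{ and }A_c(i)=B_c(j)\text{ for some }c.
\end{equation}
\end{lemma}

\begin{proof}
We use Fomin's local rules, see \cite{Kratt}. They are transposed here, since
our quadrants grow in the direction of decreasing subsequences. Let
$\zeta_0\subseteq\zeta_1,\zeta_2\subseteq\zeta_3$ be the shapes $\mu$ (or $\nu$)
at the corners of a cell, with $|\zeta_1|=|\zeta_2|=|\zeta_3|-1$. If
$\zeta_1\ne\zeta_2$, then the cell is empty and $\zeta_0=\zeta_1\cap\zeta_2$.
Otherwise, let the box $\zeta_3/\zeta_1$ be in column $r$. If $r>1$, then the
cell is empty and $\zeta_1/\zeta_0$ is a box in column $r-1$. If $r=1$, then
the cell contains a point and $\zeta_0=\zeta_1$.

Write $z(i,j-1)=u$, $z(i-1,j-1)=u-e_c$ and $z(i,j)=u-e_{c'}$. We claim that
\begin{equation}\label{rule}
 z(i-1,j)=\sort(u-e_c-e_{c'}),\qquad \pi_i=j\iff c=c'\text{ and }u_c=1,
\end{equation}
where $\sort$ is the decreasing rearrangement. Note that $u_c\ge1$ if and only
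if $\pi_i\ge j$, and $u_{c'}\ge1$ if and only if $\pi^{-1}_j\le i$. If exactly
one of these holds, then on the corners of the cell one of $\mu,\nu$ depends
only on $k$ and the other only on $l$, and \eqref{rule} is clear. If neither
holds, then $\mu$ is constant there, and \eqref{rule} is Fomin's rule for
$\nu$. If both hold, use the rule for $\mu$. In this case $\nu$ is constant
unless $\pi_i=j$, when it gains a box in its first column, in agreement with
\eqref{rule}.

Applying \eqref{rule} to $\pi^{-1}$ gives also
\[
 z(i,j-1)=\sort\bigl(z(i-1,j-1)+z(i,j)-z(i-1,j)\bigr).
\]
Working outwards from the diagonal, we see that the walk between times $k$ and
$k'$ determines $z$ on $[k,k']^2$, and thus the points in $(k,k']^2$. If all
$A(i)-B(j)$ are dominant, then no sorting takes place, and \eqref{match}
follows.

In particular the map is injective. By Pieri's rule, the number of ways for a
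walk to go from $z$ to $z'$ in $j$ steps is
\begin{equation}\label{pieri}
 \int_{U(d)}|\tr U|^{2j}\chi_z(U)\overline{\chi_{z'}(U)}\dd U.
\end{equation}
For $z=z'=0$ this equals $\sum(f^\mu)^2=C_j$, summed over $\mu\vdash j$ with at
most $d$ rows. So the map is onto.
\end{proof}

\subsection{The infinite walk}
By Pieri's rule, the values of $h$ after the possible steps from $z$ sum to
$d^2h(z)$. Hence there is a law $\Q$ on infinite walks that gives each initial
segment of length $k$ the probability $d^{-2k}h(S(k))$; compare \cite{Biane}.
Let $\cF_k$ be generated by the first $k$ steps.

\begin{lemma}\label{LQ}
Let $0<\eps\le1/4$.

\textup{(i)} If $k\le(1-\eps)n$, then the first $k$ steps of the walk of
$\bp_n$ have a density with respect to $\Q$ that is bounded by a constant
depending only on $d$ and $\eps$.

\textup{(ii)} If $k\le\eps n$, then the joint law of the first $k$ steps of the
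walks of $\bp_n$ and $\bp_n^*$ is within $C\eps+o(1)$ of their law under
$\Q\times\Q$ in total variation, with $C=C(d)$.
\end{lemma}

\begin{proof}
Since $|\chi_z|\le h(z)$, the integral \eqref{pieri} is at most $h(z)h(z')C_j$.
So the two densities are at most $d^{2k}C_{n-k}/C_n$ and $d^{4k}C_{n-2k}/C_n$.
Now use \eqref{regev}, and note that a density bounded by $1+\eta$ gives total
variation distance at most $\eta$.
\end{proof}

Let $I_k:=[k-k^{0.55},k+k^{0.55}]$. We call $k$ \emph{regular} if
\begin{equation}\label{R1}
 |S(k)|\le k^{0.51},\qquad S_c(k)-S_{c+1}(k)\ge k^{0.4}\quad(c<d),
\end{equation}
and, for all $i,j\in I_k$,
\begin{equation}\label{R2}
 \bigl|A(j)-A(i)-\tfrac{j-i}d\mathbf 1\bigr|,\
 \bigl|B(j)-B(i)-\tfrac{j-i}d\mathbf 1\bigr|\le k^{0.01}|j-i|^{1/2}.
\end{equation}
Condition \eqref{R2} plays the role of the Petrov conditions in \cite{HRS}.

\begin{lemma}\label{Lreg}
$\Q$-a.s., all large $k$ are regular.
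\end{lemma}

\begin{proof}
Let $p:=\binom d2$ and $\eta:=0.01/d^2$. On $\cF_{2k}$, the law $\Q$ has
density $O(k^p)$ with respect to independent uniform letters. Hence Hoeffding's
inequality and the Borel--Cantelli lemma give \eqref{R2} and
$|S(k)|\le k^{1/2+\eta}$ for all large $k$.

Next, $\Q(S(k)=z)\le d^{-2k}h(z)^2C_k\le Ch(z)^2k^{-\kappa}$, and
$\kappa=p+(d-1)/2$. Summing over $z$ with coordinate sum 0, we get
\[
 \Q\bigl(|S(k)|\le k^{1/2+\eta},\ h(S(k))\le k^{p/2-0.01}\bigr)\le Ck^{-0.01}.
\]
There are at most $d^2$ possible steps, so $1/h(S(j))$ is a supermartingale.
Thus, given $h(S(k))>k^{p/2-0.01}$, the probability that
$h(S(j))\le k^{p/2-0.02}$ for some $j\ge k$ is at most $k^{-0.01}$. Let $k$ run
through the powers of 2. It follows that a.s.\
$h(S(j))\ge\theta j^{p/2-0.02}$ for all large $j$. Each of the $p$ factors in
\eqref{h} is $O(j^{1/2+\eta})$, so each is at least $\theta j^{0.47}$.
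\end{proof}

\begin{lemma}\label{Lloc}
Let $k$ be large, and let $I\subseteq I_k\cap[0,n]$ be an interval containing
$k$. Suppose that the walk of $\pi\in\fS_n(\tau_d)$ satisfies \eqref{R1}, and
satisfies \eqref{R2} on $I$. Put $D:=\lceil d|S(k)|+k^{0.3}\rceil$. Let
$i\in I$ be \emph{inner}, meaning at distance at least $4D$ from the ends of
$I$, and let $c=a_i$.

\textup{(i)} If $a_i$ is the $r$th letter $c$ of $a$, then $\pi_i$ is the place
of the $r$th letter $c$ of $b$. Moreover $\pi_i-i=dS_c(k)+O(k^{0.29})$.

\textup{(ii)} The point $(i,\pi_i)$ has level $c$, witnessed by a decreasing
subsequence with indices within $k^{0.1}$ of $i$.

\textup{(iii)} $\pi_p\le i+D$ for all $p\le i$, and every index that forms an
inversion with $i$ is within $2D$ of $i$.
\end{lemma}

We call $r$ in (i) the \emph{rank} of the point.

\begin{proof}
For $j,j'\in I$, the vector
$A(j)-B(j')=S(k)+\frac{j-j'}d\mathbf 1+O(k^{0.29})$ is dominant, so it equals
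$z(j,j')$. If $j\pm D\in I$, then all coordinates of $z(j,j-D)$ are positive and
all coordinates of $z(j,j+D)$ are negative. With \eqref{match}, this gives (i)
for every such $j$.

By \eqref{R2}, each letter appears in every $k^{0.03}$ consecutive places of
$I$. So $a_i$ is part of a subsequence $12\dotsm d$ of $a$ within $k^{0.1}$ of
$i$. The corresponding points decrease, by (i) and \eqref{R1}. This is (ii).

Finally, the signs above show that the quadrants $\{p\le j,\ \pi_p>j+D\}$ and
$\{p>j,\ \pi_p\le j-D\}$ are empty. Take $j=i$, $i+2D$, $i-1$ and $i-2D-1$ to
obtain (iii).
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Existence was shown in Example~\ref{Ebad}. Let $\gs$ be a block without a weak
drawing. Fix colours with $c_i<c_j$ for all inversions $(i,j)$. Consider the
set of $\eta\ge0$ for which there are $x,\gl$ with all
$\gl_c-\gl_{c+1}\ge1$ that violate each inequality in \eqref{draw} by at most
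$\eta$. This set is a projection of a polyhedron, and is therefore closed. It
does not contain 0, so it is bounded away from 0.

Suppose that an occurrence of $\gs$ contains a large regular index
$k\le2n/3$. By Lemma~\ref{Lloc}(iii) and connectedness, all its indices are
inner in $I_k$. Colour its points by their levels, and divide its indices and
$dS(k)$ by $k^{0.4}$. By Lemma~\ref{Lloc}(i), this gives a solution with
$\eta=O(k^{-0.11})$, a contradiction.

Let $\eps>0$. By Lemmas \ref{LDelta}, \ref{LQ}(i) and \ref{Lreg}, we can choose
a large $K$ such that the following has probability at least $1-\eps$ for all
large $n$: every $k\in[K,2n/3]$ is regular for both $\bp_n$ and $\bp_n^*$, and
$\Delta\le n^{0.6}$. On this event, each occurrence has all its indices at most
$2n/3$, either in $\bp_n$ or after reflection. These indices are then less than
$K$; note that $\gs^*$ has no weak drawing either. By Lemma~\ref{Lloc}(iii), the
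values are at most $2K$. Writing $n_\gs^{k}$ for the number of occurrences
inside $[k]^2$, we thus have
\begin{equation}\label{corners}
 n_\gs(\bp_n)=n_\gs^{k}(\bp_n)+n_{\gs^*}^{k}(\bp_n^*)
\end{equation}
with $k=2K$. By Lemmas \ref{Lbij} and \ref{LQ}(ii), the right side converges in
total variation. Since $\eps$ is arbitrary, the laws of $n_\gs(\bp_n)$ form a
Cauchy sequence in total variation, and so converge.

Let $\gs^{(M)}:=\gs*\dots*\gs$ with $M$ factors. Then $\bp_n$ has the form
$\gs^{(M)}*\pi'$ with probability $C_{n-M|\gs|}/C_n\to d^{-2M|\gs|}$. Hence the
limit is unbounded. \qed

\begin{proof}[Proof of Corollary~\ref{C2}]
If $\bp_n$ contains $\gs^{(M)}$, then $n_\gs(\bp_n)\ge M$. By tightness, this
has probability at most $\eps$ for all $n$ when $M$ is large.
\end{proof}

\section{Proof of Theorem~\ref{T3}}

Let $d\ge3$. We construct a configuration that is unlikely to appear between
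the indices $k$ and $2k$, but appears between $k$ and $k^2$ with probability
bounded below. It forces six coincidences in the walk, in a group of four and a
group of two. The group of four appears a bounded number of times, on average,
between $k$ and $2k$. The group of two then costs a logarithmic factor, because
it requires a planar random walk to hit a point.

\subsection{Knots}
For distinct $c,c'\in[d]$ we introduce two \emph{moves} $H_{cc'}$ and
$V_{cc'}$. A \emph{route} is a product of moves, read from right to left. A
\emph{forward chain} along a route is a sequence of points of a permutation
that takes one step for each move. For $H_{cc'}$, the step goes from a point of
level $c$ to a point of level $c'$ with larger index. For $V_{cc'}$, it goes
from a point of level $c$ to a point of level $c'$ with larger value. A
\emph{backward chain} is defined with ``smaller'' in place of ``larger''. We
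write $wP\prec w'P'$ if some forward chain along $w$ from $P$ and some backward
chain along $w'$ from $P'$ end at the same point. Let
\[
 F:=H_{d2}V_{1d}H_{d1},\qquad G:=V_{12}H_{d1}V_{2d}H_{d2},\qquad
 T:=V_{1d}H_{d1}V_{2d}H_{d2},
\]
and let $F_s:=FT^{s-1}$ and $G_s:=GT^{s-1}$. On parallel lines, with each step
keeping the relevant coordinate fixed, $F$ and $G$ would end at the same point.
(This is Thomsen's closed hexagon from web geometry.)

Put $j(1):=0$, and $j(s):=1$ for $s\ge2$. For $q\in\{2,4\}$, a \emph{$q$-knot}
with \emph{base} $P_0$ consists of points $P_0,P_1,P_2$ of level $d$, in this
order from left to right, such that
\begin{equation}\label{knot}
 F_sP_{j(s)}\prec G_sP_0,\qquad G_sP_2\prec F_sP_{j(s)+1},\qquad 1\le s\le q.
\end{equation}
A \emph{double knot} is a 4-knot with base $P$ together with a 2-knot with base
$\tilde P$, such that $T^7P\prec\tilde P$. If $\gs$ contains a double knot, then
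so does each occurrence of $\gs$ in $\bp_n$.

We next translate this to the walk. Let $H_{cc'}(r)$ be the number of letters
$c'$ before the $r$th letter $c$ in $a$, and define $V_{cc'}(r)$ in the same way
from $b$. A route $w$ then becomes a nondecreasing function. Let $w^+\ge w$ be
the function obtained by adding 1 after each move. By Lemma~\ref{Lloc}, for
chains of inner points, $wP\prec w'P'$ is equivalent to $w^+(r)\le w'(r')$, where
$r,r'$ are the ranks of $P,P'$. If $P_i$ has rank $x+u_i$, with
$0=u_0<u_1<u_2$, then \eqref{knot} becomes
\begin{equation}\label{knot2}
 F_s^+(x+u_{j(s)})\le G_s(x),\quad G_s^+(x+u_2)\le F_s(x+u_{j(s)+1}),
 \quad 1\le s\le q.
\end{equation}
This implies
\begin{equation}\label{double}
 G_s(x+u_2)-G_s(x)\le F_s(x+u_{j(s)+1})-F_s(x+u_{j(s)}),
\end{equation}
where $u_{j(s)+1}-u_{j(s)}\le u_2/2$ for $s=1$ or $s=2$.

\subsection{The probability of a knot}
Fix $\delta>0$, and write $R:=\sqrt k$. We call $k$ \emph{$\delta$-good} if
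$|S(k)|\le R/\delta$ and $S_c(k)-S_{c+1}(k)\ge\delta R$ for all $c<d$. Condition
on $\cF_k$, where $k$ is large and $\delta$-good, and put
\begin{gather*}
 \gl:=dS(k),\qquad\gamma:=\gl_1-\gl_2,\qquad\gamma':=\gl_2-\gl_d,\qquad
 \Gamma:=\gamma+2\gamma',\\
 \iota(x):=k+d(x-A_d(k)).
\end{gather*}
Then $\gamma,\gamma'\ge d\delta R$, $\Gamma\le4dR/\delta$ and
$-\gamma\le\gl_2\le\gamma'$. We consider ranks $x$ with
\begin{equation}\label{range}
 \Gamma\le\iota(x)-k\le MR,
\end{equation}
where $M$ is a constant.

Let $\cR$ be the event that \eqref{R2} holds on $[k,k+k^{0.55}]$. Let $\P^0$ be
the law under which the letters after time $k$ are independent and uniform. On
$\cR$, they form a walk during this interval, and $h(S)$ changes by a factor
$1+o(1)$. Moreover, $\cR$ fails with probability $O(e^{-k^\theta})$ under both
$\P^0$ and $\Q(\cdot\mid\cF_k)$. Hence, for events $\cE$ determined by this
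interval,
\begin{equation}\label{free}
 \Q(\cE\mid\cF_k)=(1+o(1))\P^0(\cE)+O(e^{-k^\theta}).
\end{equation}

To compute $F(x)$, $G(x)$ and $T(x)$, one locates six letters, which we call
\emph{stations}. The last column below gives their places on $\cR$, up to
$o(R)$, with $i=\iota(x)$.
\[
\begin{array}{c|c|c|c|l|l}
 &\text{word}&\text{letter}&\text{rank}&\text{output}&\text{place}\\\hline
 1&a&d&x&r_1=H_{d1}(x),\ r_2=H_{d2}(x)&i\\
 2&b&2&r_2&r_3=V_{2d}(r_2)&i+\gl_2\\
 3&b&1&r_1&r_4=V_{1d}(r_1)&i+\gl_2+\gamma\\
 4&a&d&r_3&r_5=H_{d1}(r_3)&i+\gamma'\\
 5&a&d&r_4&F(x)=H_{d2}(r_4)&i+\gamma+\gamma'\\
 6&b&1&r_5&G(x)=V_{12}(r_5),\ T(x)=V_{1d}(r_5)&i+\gl_2+\gamma+\gamma'
\end{array}
\]
The next round starts from the rank $T(x)$, and has $i+\Gamma$ in place of $i$.
In $q$ rounds there are $6q$ stations. Within each word they come in increasing
order, at distance at least $(d\delta-o(1))R$ from each other and from $k$.

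On $\cR$, a move changes a difference $u$ between two ranks by
$O(k^{0.01}u^{1/2}+k^{0.02})$. So \eqref{double}, with $u_2=O(R)$, forces
$u_2\le R^{0.1}$. Let $\cK_q(x)$ be the event that \eqref{knot2} holds for some
$0<u_1<u_2\le R^{0.1}$, and that only letters up to time
$\iota(x)+(q+1)\Gamma$ are needed to verify this. The last condition is
automatic on $\cR$.

\begin{lemma}\label{Lknot}
Let $t:=\lfloor\delta R/(4d)\rfloor$ and
$\cK'_q(x):=\bigcup_{u=0}^t\cK_q(x+u)$. As $k\to\infty$, uniformly over
$\delta$-good histories and $x$ satisfying \eqref{range},
\begin{align}
 \Q(\cK_4(x)\mid\cF_k)&\le CR^{-2},& \Q(\cK'_2(x)\mid\cF_k)&=o(1),\label{up}\\
 \Q(\cK'_4(x)\mid\cF_k)&\ge\theta/R,&
 \Q(\cK'_2(x)\mid\cF_k)&\ge\theta/\log R.\label{low}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{free} we may work with $\P^0$, and neglect the complement of $\cR$.

\emph{Step 1: generating the words.}
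For each of the $6q$ stations $v$, take two infinite words $\xi^v$ and
$\omega^v$, with all letters independent and uniform. Treat the stations in
order. At $v$, extend the relevant word ($a$ or $b$) by letters from $\xi^v$
until the required letter of the required rank appears. Then append the first
$L:=\lfloor\delta R\rfloor$ letters of $\omega^v$. We abort if, on arrival at
some station, fewer than $\delta R/2$ copies of the required letter are missing.
After the last station, or after aborting, we continue both words with fresh
letters. The resulting words have the law $\P^0$. By the spacing of the
stations, we do not abort on $\cR$. Write $\omega=(\omega^v)_v$.

Define $f_s(u)$ and $g_s(u)$ by following the routes $F_s$ and $G_s$ from $u$,
using at station $v$ the word $\omega^v$ in place of $a$ or $b$. Here every move
maps 0 to 0. On $\cR$,
\begin{equation}\label{incr}
 F_s(x+u)=F_s(x)+f_s(u),\quad G_s(x+u)=G_s(x)+g_s(u),\quad0\le u\le2t,
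\end{equation}
since at most $2dt+o(R)<L$ letters after each station are involved.

Each station has a single input. When $u$ increases by one, each $\omega^v$ is
therefore read up to a further stopping time, and the unread parts are again
independent and uniform. Hence $(f_s(u),g_s(u))_{s\le q}$ is a random walk with
i.i.d.\ steps. Each coordinate of a step is distributed as a fixed generation of
a Galton--Watson process with geometric offspring of mean 1. So it has mean 1
and an exponential tail. Thus
\[
 X(u):=(f_s(u)-g_s(u))_{s\le q}
\]
is a centred random walk in $\mathbb Z^q$. Its covariance is nonsingular,
because an extra letter 2 at the fifth station of round $s$ changes only $f_s$.

\emph{Step 2: the starting point.}
Let $Y:=(F_s(x)-G_s(x))_{s\le q}$, left undefined if we abort. We claim that
\begin{equation}\label{Yup}
 \P^0(Y=y\mid\omega)\le CR^{-q/2}\qquad\text{for all }y.
\end{equation}
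On arrival at the sixth station of round $s$, $F_s(x)$ is known. Furthermore,
$G_s(x)$ is a known number plus the number of 2's before the $N$th 1 in a fresh
word $\xi^v$, where $N\ge\delta R/2$. This negative binomial variable has point
probabilities $O(R^{-1/2})$, and \eqref{Yup} follows.

Conversely, fix $K$. Suppose that each letter appears $L/d\pm K\sqrt R$ times
among the first $L$ letters of each $\omega^v$. Then, with $\theta$ depending on
$K$,
\begin{equation}\label{Ylow}
 \P^0(Y=y\mid\omega)\ge\theta R^{-q/2}\qquad\text{for }|y|\le K\sqrt R.
\end{equation}
To see this, require at each station that all $d$ letter counts in the piece
taken from $\xi^v$ differ by $O(\sqrt R)$. At the first five stations of a
round, this has conditional probability bounded below. As long as it holds, the
places in the table are correct up to $O(\sqrt R)$, and so are the linear
approximations of $A$ and $B$ there. In particular we do not abort. The linear
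approximations of $F_s(x)$ and $G_s(x)$ agree, since $A_2(k)=B_2(k)+\gl_2/d$.
Hence the number of 2's needed at the sixth station to make $Y_s=y_s$ is
$N+O(\sqrt R)$. The counts of the letters $2,\dots,d$ there form a sum of $N$
i.i.d.\ vectors with mean $(1,\dots,1)$ and support $\mathbb Z_{\ge0}^{d-1}$.
By the local limit theorem, the probability of getting the needed number of 2's,
with all other counts $N+O(\sqrt R)$, is at least $\theta R^{-1/2}$. This proves
\eqref{Ylow}.

\emph{Step 3: upper bounds.}
By \eqref{incr}, the inequalities \eqref{knot2} imply $-f_s(u_2)\le Y_s\le0$ for
all $s$. Moreover, \eqref{double} becomes an event $\cE(u_1,u_2)$ that depends
only on $\omega$. By Chernoff's bound its probability is $O(e^{-\theta u_2})$.
Hence \eqref{Yup} and the Cauchy--Schwarz inequality give
\[
 \P^0(\cK_q(x)\cap\cR)\le CR^{-q/2}\sum_{0<u_1<u_2}
 \E\Bigl[\prod_{s\le q}(1+f_s(u_2));\ \cE(u_1,u_2)\Bigr]\le CR^{-q/2}.
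\]
With $q=4$, this is the first part of \eqref{up}.

Let $q=2$. On $\cK'_2(x)\cap\cR$ we have in the same way
$|Y+X(u)|\le2R^{0.1}$ for some $u\le t$. Let $Z$ be the number of lattice points
within $2R^{0.1}$ of $\{X(u):u\le t\}$. A planar Brownian path on $[0,1]$ is
compact and has area zero, so Donsker's theorem shows that $Z/R\to0$ in
probability. By \eqref{Yup}, the probability in question is at most
$\E\min(1,CZ/R)=o(1)$.

\emph{Step 4: lower bounds.}
Assign a \emph{period} to each station. At the fifth station of each round it is
$2\,2\,2\,d$. At any other station, with letter $c$, it consists of the two
letters in $\{1,2,d\}\setminus\{c\}$, in increasing order, followed by $c$. Call
$u$ \emph{special} if each of the next $36q$ steps of the random walk reads
exactly one period at every station.

Let $u\le t$ be special, and put $x':=x+u$. For increments up to $36q$ from
$x'$, every move acts as a translation, except that the last move of $F_s$
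triples the increment. Hence, for $0\le r\le32q$,
\begin{gather*}
 F_s(x'+r)=F_s(x')+3r,\qquad F_s^+(x'+r)\le F_s(x')+3r+12q,\\
 G_s^+(x'+r)\le G_s(x')+r+4q.
\end{gather*}
Take $u_1=16q$, $u_2=32q$ and $y^*_s:=-3u_{j(s)}-12q$. Then \eqref{knot2} holds
at $x'$ if $Y+X(u)=y^*$. So on $\cR$, the event $\cK'_q(x)$ occurs whenever
$y^*-Y$ belongs to
\[
 \mathcal X:=\{X(u):u\le t,\ u\text{ special}\},
\]
a set that depends only on $\omega$.

By the law of large numbers, with high probability at least $\theta t$ values
$u\le t$ are special. Let $Z'$ be the number of pairs $u,u'\le t$ with
$X(u)=X(u')$. We have $\P(X(u)=0)\le C(1+u)^{-q/2}$, see
\cite[Section 7]{Spitzer}. So $\E Z'$ is $O(t)$ for $q=4$ and $O(t\log t)$ for
$q=2$. By the Cauchy--Schwarz inequality, $|\mathcal X|Z'$ is at least the
square of the number of special $u\le t$. Thus, with probability at least $3/4$,
\[
 |\mathcal X|\ge\theta R\quad(q=4),\qquad
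 |\mathcal X|\ge\theta R/\log R\quad(q=2).
\]
If $K$ is large, then with probability at least $3/4$ the hypothesis on $\omega$
in \eqref{Ylow} holds and $|y^*-X(u)|\le K\sqrt R$ for all $u\le t$. Summing
\eqref{Ylow} over $y\in y^*-\mathcal X$ gives \eqref{low}.
\end{proof}

\subsection{Double knots in the random permutation}
Let $\eps>0$. By Lemmas \ref{LQ}(i) and \ref{Lreg}, with high probability every
$k\in[\eps n,(1-\eps)n]$ is regular for $\bp_n$. Lemma~\ref{Lloc} and
\eqref{hrs} then give $dS(k)=\sqrt{2dn}\,(\Lambda(k/n)+o(1))$, uniformly in these
$k$. Since the $\Lambda_c$ do not meet,
\begin{equation}\label{good}
 \lim_{\delta\to0}\liminf_{n\to\infty}
 \P\bigl(\text{all $k\in[\eps n,(1-\eps)n]$ are regular and $\delta$-good}\bigr)=1.
\end{equation}

\begin{lemma}\label{LA}
If a block $\gs\in\fS_*(\tau_d)$ contains a double knot, then the total
variation distance between $n_\gs(\bp_n)$ and $n_\gs(\bp_{2n})$ tends to $0$.
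\end{lemma}

\begin{proof}
We first show that, for each $\eps>0$, with high probability no occurrence of
$\gs$ has an index in $[\eps n,(1-\eps)n]$. We may fix $\delta$ and assume the
event in \eqref{good}, with $\eps/2$ in place of $\eps$.

Such an occurrence has diameter $O(\sqrt n)$, by Lemma~\ref{Lloc}(iii). Let its
4-knot have base with index $i$ and rank $x$. Choose a multiple $k$ of
$\lfloor\sqrt n\rfloor$ with $M_0\sqrt n\le i-k\le(M_0+1)\sqrt n$, where $M_0$ is
a large constant. Then the whole occurrence is inner in $[k,k+k^{0.55}]$,
\eqref{range} holds for a suitable $M$, and $\cK_4(x)$ occurs. This event is
determined by time $k':=\iota(x)+5\Gamma$, which is also $\delta$-good. The base
of the 2-knot has index at least $\iota(x)+7\Gamma-o(R)$, and at most $k'+O(R)$.
The value of $\Gamma$ changes by $o(R)$ from $k$ to $k'$. Hence one of $O(1)$
events $\cK'_2(\tilde x)$, defined from time $k'$ and satisfying \eqref{range}
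there, occurs too.

There are $O(\sqrt n)$ choices of $k$. For each of them, given $\cF_k$, there are
$O(\sqrt n)$ choices of $x$. Applying \eqref{up} at times $k$ and $k'$, we find
that the union of all these events has $\Q$-probability
$O(n)\cdot O(1/n)\cdot o(1)=o(1)$. By Lemma~\ref{LQ}(i), the same holds for
$\bp_n$.

Together with Lemma~\ref{LDelta}, and since $\eps$ was arbitrary, this shows
that \eqref{corners} holds with high probability with $k=\lfloor\eps n\rfloor$,
both for $\bp_n$ and for $\bp_{2n}$. By Lemmas \ref{Lbij} and \ref{LQ}(ii), the
distance in the statement is at most $C\eps+o(1)$.
\end{proof}

\begin{lemma}\label{LB}
There is a block $\gs\in\fS_*(\tau_d)$ that contains a double knot and satisfies
$\limsup_{j\to\infty}\P(n_\gs(\bp_{2^j})\ge2^{j/9})>0$.
\end{lemma}

\begin{proof}
By \eqref{good} with $n=2k$, and Lemma~\ref{LQ}(i), we can fix
$\delta,\theta_0>0$ such that $\Q(k\text{ is $\delta$-good})\ge\theta_0$ for all
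large $k$.

Let $k$ be $\delta$-good. Apply \eqref{low} with $q=4$ and
$\iota(x)=k+6\Gamma$. The event $\cK'_4(x)$ is determined by time
$k':=k+12\Gamma$, which is $\delta/2$-good on $\cR$. Apply \eqref{low} again from
time $k'$, with $q=2$ and the rank $\tilde x:=A_d(k')+3\Gamma/d$. Let $\cE_k$ be
the event that $k$ is $\delta$-good, both these events occur, and \eqref{R2}
holds on $I:=[k,k+25\Gamma]$. With $M:=\lceil100d/\delta\rceil$, the event
$\cE_k$ is determined by time $k+M\sqrt k$, and
\begin{equation}\label{Ek}
 \Q(\cE_k\mid\cF_k)\ge\frac{\theta}{\sqrt k\log k}
 \qquad\text{if $k$ is $\delta$-good.}
\end{equation}

Suppose that the walk of $\pi$ satisfies $\cE_k$. The two bases are more than
$8\Gamma$ apart, so the two knots form a double knot. Choose chains for all its
relations. Their points have indices in $[k+6\Gamma-o(R),k+18\Gamma]$, and are
inner in $I$ because $D\le\Gamma$. For each of them, add a decreasing
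subsequence as in Lemma~\ref{Lloc}(ii). The pattern formed by these $O(1)$
points contains a double knot.

We complete it to a block. By Lemma~\ref{Lloc}(i), two inner points whose
indices differ by at most $2\delta R$ form an inversion if the left one has the
smaller level. Cut $[k+5\Gamma,k+20\Gamma]$ into intervals $J_1,\dots,J_p$, with
lengths between $\delta R/4$ and $\delta R/2$. Add a point of level 1 from each
of $J_1,\dots,J_{p-1}$, and a point of level $d$ from each of $J_2,\dots,J_p$.
These points are connected by inversions, and every point with index in
$J_2\cup\dots\cup J_{p-1}$ forms an inversion with one of them. So we have a
block. It remains a block when any one further point from
$J_2\cup\dots\cup J_{p-1}$ is added. Consequently, there is a finite set
$\mathcal B$ of blocks with double knots, depending only on $d$ and $\delta$,
such that $\cE_k$ implies $\sum_{\gs\in\mathcal B}n_\gs(\pi)\ge\theta\sqrt k$.

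Let $k_j:=M^2j^2$, so that $\cE_{k_j}\in\cF_{k_{j+1}}$. Let $\cE$ be the union
of the $\cE_{k_j}$ for $n^{1/8}\le j\le n^{1/4}$. Splitting $\cE$ according to
the first event that occurs, we obtain from \eqref{Ek}
\[
 \Q(\cE)\ge\bigl(\theta_0-\Q(\cE)\bigr)
 \sum_{n^{1/8}\le j\le n^{1/4}}\frac{\theta}{j\log j}.
\]
The sum tends to $\theta\log2$, so $\Q(\cE)$ is bounded away from 0. Since $\cE$
depends on $O(\sqrt n)$ steps, Lemma~\ref{LQ}(ii) gives
\[
 \liminf_{n\to\infty}\P\Bigl(\sum_{\gs\in\mathcal B}n_\gs(\bp_n)
 \ge\theta n^{1/8}\Bigr)>0.
\]
As $\mathcal B$ is finite, one of its members has the stated property.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{T3}]
Take $\gs$ from Lemma~\ref{LB}. Suppose that $(n_\gs(\bp_n)-\alpha_n)/\beta_n$
has a non-constant limit in distribution. By Lemma~\ref{LA},
$(n_\gs(\bp_n)-\alpha_{2n})/\beta_{2n}$ has the same limit. The convergence of
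types theorem \cite[Section VIII.2]{Feller} gives
\[
 \beta_{2n}/\beta_n\to1,\qquad(\alpha_{2n}-\alpha_n)/\beta_n\to0.
\]
These relations follow also when $\alpha_n=0$ and the limit is a positive
constant. They imply $|\alpha_{2^j}|+\beta_{2^j}\le e^{o(j)}$. Hence
$2^{-j/9}n_\gs(\bp_{2^j})\to0$ in probability, contrary to Lemma~\ref{LB}.
\end{proof}

\section{Moment calculations}

Let $\gl$ be the ordered spectrum of $\mathbf B(1)$. Its density on the
hyperplane $\sum\gl_c=0$ is proportional to
$\prod_{c<c'}(\gl_c-\gl_{c'})^2\exp(-\sum\gl_c^2/2)$, and $\Lambda(t)$ has the
law of $\sqrt{t(1-t)}\,\gl$. For a block $\gs$ of length $m$, homogeneity and
\eqref{t1} give
\begin{equation}\label{mean}
 \E W_\gs=\frac{(2d)^{(m-1)/2}}{d^m}\,\E\, v_\gs(\gl)
 \int_0^1\bigl(t(1-t)\bigr)^{(m-1)/2}\dd t.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C1}]
For $d=3$, use polar coordinates
\[
 \gl_1-\gl_2=\sqrt2\,r\sin(\pi/6-\varphi),\qquad
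 \gl_2-\gl_3=\sqrt2\,r\sin(\pi/6+\varphi).
\]
Then $r$ and $\varphi$ are independent, $r^2$ is chi-squared with 8 degrees of
freedom, and $\varphi$ has density $\frac6\pi\cos^23\varphi$ on
$(-\pi/6,\pi/6)$. Hence
\[
 \E r=\frac{35\sqrt{2\pi}}{32},\quad\E r^2=8,\quad
 \E\cos\varphi=\frac{108}{35\pi},\quad\E\cos2\varphi=\frac{27\sqrt3}{16\pi}.
\]
By Example~\ref{Ev}, $v_{21}=2\sqrt2\,r\cos\varphi$ and
$v_{321}=r^2(\cos2\varphi-\frac12)$. Their means are $27/(2\sqrt\pi)$ and
$27\sqrt3/(2\pi)-4$. The integral in \eqref{mean} is $\pi/8$ for $m=2$ and $1/6$
for $m=3$. The result follows from the moment convergence in Theorem~\ref{T1}.
\end{proof}

\end{document}
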